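\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\co}{\boldsymbol c}
\newcommand{\QMax}{\operatorname{QMax}}
\newcommand{\fbar}{\boldsymbol{\overline{F}}}
\newcommand{\stf}{{\star_f}}
\newcommand{\stt}{{\widetilde{\star}}}
\newcommand{\F}{\mathcal F}
\newcommand{\XX}{\boldsymbol X}

\begin{document}

\title[The Chang--Fontana theorem on uppers to zero]
{A direct proof of the Chang--Fontana theorem\\ on uppers to zero and semistar operations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chang and Fontana attached to each semistar operation $\star$ on an integral domain $D$ a stable semistar operation of finite type $[\star]$ on $D[X]$. They determined its quasi-maximal ideals and its action on extended modules, and they proved that $D$ is $\stf$-quasi-Pr\"ufer if and only if $D[X]$ is $[\star]$-quasi-Pr\"ufer, if and only if all uppers to zero are quasi-$[\star]$-maximal. We give a short proof of these results from the definitions. It uses one application of Nakayama's lemma and one valuation ring, in place of semistar Nagata rings, the Dedekind--Mertens lemma, the description of the maximal $t$-ideals of $D[X]$ and the structure theory of quasi-Pr\"ufer domains.
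\end{abstract}

\maketitle

\section{Introduction and background results}

Throughout, $D$ is an integral domain, $K$ is its quotient field and $\fbar(D)$ is the set of nonzero $D$-submodules of $K$. A \emph{semistar operation} on $D$ \cite{om} is an extensive, order preserving and idempotent map $E\mapsto E^\star$ of $\fbar(D)$ into itself that commutes with multiplication by the nonzero elements of $K$. It is a \emph{(semi)star operation} when $D^\star=D$, and it is \emph{stable} when it commutes with finite intersections. Write $E^{\stf}$ for the union of the modules $F^\star$, where $F$ runs over the nonzero finitely generated submodules of $E$. Then $\stf$ is a semistar operation, and $\star$ is \emph{of finite type} when $\star=\stf$.

A nonzero ideal $I$ with $I^\star\cap D=I$ is a \emph{quasi-$\star$-ideal}. The maximal ones among the proper quasi-$\star$-ideals are called \emph{quasi-$\star$-maximal}; they are prime, and they form a possibly empty set $\QMax^\star(D)$. By Zorn's lemma, every proper quasi-$\stf$-ideal lies in a quasi-$\stf$-maximal ideal \cite[Lemma 2.3]{fl}. Thus, for a nonzero ideal $I$ of $D$,
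\begin{equation}\label{zorn}
I^{\stf}=D^\star \iff I\not\subseteq P \ \text{ for all } P\in\QMax^{\stf}(D).
\end{equation}

For a set $\Theta$ of nonzero primes of $D$, put $E^{\star_\Theta}:=\bigcap_{P\in\Theta}ED_P$, an empty intersection being $K$. Let $\F(\Theta)$ be the family of nonzero ideals that lie in no member of $\Theta$. For $z\in K$ the conductor $(E:_Dz):=\{d\in D\mid dz\in E\}$ is nonzero, and $z\in ED_P$ means that it is not contained in $P$. Hence
\begin{equation}\label{cond}
z\in E^{\star_\Theta}\iff (E:_Dz)\in\F(\Theta).
\end{equation}
The family $\F(\Theta)$ is \emph{of finite type} if each of its members contains a finitely generated member. For $\Theta=\QMax^{\stf}(D)$, the operation $\star_\Theta$ is denoted by $\stt$. As usual, $E^{v_D}:=(D:(D:E))$, $t_D:=(v_D)_f$ and $w_D:=\widetilde{v_D}$. The next lemma is standard (cf.\ \cite{fh}), and we recall its proof.

\begin{lemma}\label{spectral}
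Suppose that $\F(\Theta)$ is of finite type, and set $\ast:=\star_\Theta$. Then $\ast$ is a stable semistar operation of finite type, $\QMax^\ast(D)$ is the set of maximal elements of $\Theta$, and $\widetilde{\ast}=\ast$.
\end{lemma}

\begin{proof}
We have $E^\ast D_P=ED_P$ for $P\in\Theta$, and localization commutes with finite intersections, so $\ast$ is a stable semistar operation. If $0\ne z\in E^\ast$, then $zI\subseteq E$ for a finitely generated $I\in\F(\Theta)$, and $z\in(zI)^\ast$. So $\ast$ is of finite type.

Each $P\in\Theta$ is a proper quasi-$\ast$-ideal, since $PD_P\cap D=P$. Each proper quasi-$\ast$-ideal lies in a member of $\Theta$, by \eqref{cond} with $z=1$. This identifies $\QMax^\ast(D)$. By \eqref{zorn}, each member of $\Theta$ lies in a quasi-$\ast$-maximal ideal, so $\F(\Theta)=\F(\QMax^\ast(D))$ and $\widetilde\ast=\ast$.
\end{proof}

By \eqref{zorn}, the lemma applies to $\Theta=\QMax^{\stf}(D)$. Therefore $\stt$ is of finite type and $\QMax^{\stt}(D)=\QMax^{\stf}(D)$. Also $E^{\stt}\subseteq E^{\stf}$, because $z\in z(E:_Dz)^{\stf}\subseteq E^{\stf}$ for each nonzero $z\in E^{\stt}$.

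An \emph{upper to zero} is a nonzero prime $Q$ of $D[X]$ with $Q\cap D=(0)$, that is, the contraction of a maximal ideal of $K[X]$. A prime $Q$ of $D[X]$ is \emph{extended} if $Q=(Q\cap D)[X]$. The domain $D$ is \emph{$\star$-quasi-Pr\"ufer} \cite{cf09} if, for every prime quasi-$\star$-ideal $P$, all the primes of $D[X]$ inside $P[X]$ are extended. When $\star$ is of finite type, it suffices to test $P\in\QMax^\star(D)$.

Answering a question from \cite{cf09}, Chang and Fontana \cite[Theorem 2.3 and Corollary 2.4]{cf07} constructed an operation $[\star]$ on $D[X]$ through which the $\stf$-quasi-Pr\"ufer property can be read on the uppers to zero. Their treatment of $[\star]$ depends on a general theorem about multiplicative subsets of polynomial rings \cite[Theorem 2.1]{cf07}, on semistar Nagata rings \cite{fl}, on the Dedekind--Mertens lemma and on results about the maximal $t$-ideals of $D[X]$ \cite{hh,hz}. The quasi-Pr\"ufer equivalences are then drawn from \cite[Theorem 1.1, Lemma 2.3 and Theorem 2.16]{cf09}. These rest in turn on the theory of domains with Pr\"ufer integral closure and on a theorem of de Souza Doering and Lequain \cite{dl}. The subject was taken up again in \cite{cf11}, and in \cite{cfp}, where the stable case is recovered from an extension theorem for arbitrary semistar operations. There too, the counterparts of Theorem \ref{main} (d) and (f) below use the Dedekind--Mertens lemma and the known behaviour of the $t$-operation on $D[X]$.

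Our proof (Theorem \ref{main} and Corollary \ref{qp}) needs none of these results. We first show that $z\in A^{[\star]}$ exactly when the conductor of $z$ into $A$ contains a nonzero constant and has $\stf$-trivial content. The properties of $[\star]$ are read off from this test. The quasi-Pr\"ufer equivalences then follow in one cycle of implications from a lemma on algebraic independence in the residue field of a valuation ring. Besides the above background and elementary facts on polynomials over a field, we use only Nakayama's lemma and the existence of a valuation ring with prescribed center.

The statements are those of Chang and Fontana, and the individual devices have precedents. Picozza \cite{pi} defined a different extension of $\star$ by means of a localizing system of $D[X]$, and Sahandi \cite[Proposition 2.2]{sa} identified it, using \cite[Corollary 2.2]{cf07}, with an operation defined by a second indeterminate. That is the closest analog of Lemma \ref{test}. The argument for Theorem \ref{main} (d) is the familiar proof of Gauss's lemma, applied to a module. The hypothesis of Lemma \ref{val} is the local form of the condition of Gilmer and Hoffmann \cite{gh}, and its conclusion is known from \cite{ace} and \cite[Section 6.5]{fhp}. The relevance of algebraic residue extensions is known from Ayache and Jaballah \cite{aj}, and division by a coefficient of least value is classical. Our contribution is the direct route through these ideas.

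\section{The operation $[\star]$ and uppers to zero}

Let $X,Y$ be indeterminates, and put $D_1:=D[X]$ and $K_1:=K(X)$. For a polynomial $f\in K[X]$, or an ideal $J$ of $D_1$, the \emph{content} $\co(f)$, or $\co(J)$, is the $D$-module generated by all the coefficients that occur.

Fix a semistar operation $\star$ on $D$. We recall the construction of \cite{cf07}. Let $\boldsymbol\Delta_1^\star$ consist of the primes $Q$ of $D_1$ with $Q\cap D=(0)$, together with the primes $P[X]$, where $P$ is a nonzero prime of $D$ and $P^{\stf}\neq D^\star$. Define
\[
\mathcal S_1^\star:=D_1[Y]\setminus\bigcup_{Q\in\boldsymbol\Delta_1^\star}Q[Y],
\qquad
A^{[\star]}:=A[Y]_{\mathcal S_1^\star}\cap K_1\quad\text{for }A\in\fbar(D_1).
\]
We shall work with the sets
\[
\Omega:=\QMax^{\stf}(D),\qquad
\Delta:=\{\text{uppers to zero in }D_1\}\cup\{P[X]\mid P\in\Omega\}.
\]

\begin{lemma}\label{test}
\begin{enumerate}
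\item An ideal $J$ of $D_1$ belongs to $\F(\Delta)$ if and only if
\[
J\cap D\ne(0)\quad\text{and}\quad\co(J)^{\stf}=D^\star .
\]
In particular, $\F(\Delta)$ is of finite type.
\item For $A\in\fbar(D_1)$ and $z\in K_1$, we have $z\in A^{[\star]}$ if and only if $(A:_{D_1}z)\in\F(\Delta)$. In other words, $[\star]=\star_\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ideal $J$ lies in no upper to zero exactly when $JK[X]=K[X]$, that is, when $J\cap D\ne(0)$. Also, $J\subseteq P[X]$ exactly when $\co(J)\subseteq P$. Now apply \eqref{zorn}. Each of the two displayed conditions is witnessed by finitely many elements of $J$.

(2) We have $\Delta\subseteq\boldsymbol\Delta_1^\star$, and by \eqref{zorn} each member of $\boldsymbol\Delta_1^\star$ lies in a member of $\Delta$. So $g=\sum g_iY^i\in D_1[Y]$ is in $\mathcal S_1^\star$ if and only if the $g_i$ generate an ideal in $\F(\Delta)$. Since $z$ does not involve $Y$, the relation $zg\in A[Y]$ says that all the $g_i$ are in $(A:_{D_1}z)$. Thus $z\in A^{[\star]}$ if and only if this conductor contains a finitely generated member of $\F(\Delta)$. We conclude by (1) and \eqref{cond}.
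\end{proof}

\begin{theorem}[{\cite[Theorem 2.3]{cf07}}]\label{main}
For every semistar operation $\star$ on $D$ and every $E\in\fbar(D)$, the following hold.
\begin{enumerate}
\item[(a)] $[\star]$ is a stable semistar operation of finite type on $D_1$, and $\widetilde{[\star]}=[\star]$. It is a (semi)star operation whenever $\star$ is.
\item[(b)] $[\stt]=[\stf]=[\star]$.
\item[(c)] $(E[X])^{[\star]}\cap K=ED_1[Y]_{\mathcal S_1^\star}\cap K=E^{\stt}$.
\item[(d)] $(E[X])^{[\star]}=E^{\stt}[X]$.
\item[(e)] The quasi-$[\star]$-maximal ideals of $D_1$ are the ideals $P[X]$ with $P\in\QMax^{\stf}(D)$ and the uppers to zero $Q$ with $\co(Q)^{\stf}=D^\star$.
\item[(f)] $[w_D]=[t_D]=[v_D]=\widetilde{v_{D_1}}=w_{D_1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The first sentence is given by Lemmas \ref{spectral} and \ref{test}. If $D^\star=D$, then $D^{\stt}=D$, and $D_1^{[\star]}=D_1$ follows from (d), proved below.

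(b) The operation $\star_\Delta$ depends only on $\Omega$, which is the same for $\star$, $\stf$ and $\stt$.

(c) and (d). Intersecting (d) with $K$ gives (c), so we prove (d). If $z\in E^{\stt}$, then $(E[X]:_{D_1}z)$ contains $(E:_Dz)\in\F(\Omega)$, and so it belongs to $\F(\Delta)$. Hence the $D_1$-module $(E[X])^{[\star]}$ contains $E^{\stt}[X]$.

Conversely, let $z\in(E[X])^{[\star]}$. The conductor $(E[X]:_{D_1}z)$ contains a nonzero constant, so $z\in K[X]$. Given $P\in\Omega$, it also contains some $g\notin P[X]$. Suppose that $\co(z)\not\subseteq ED_P$, and set $L:=ED_P+\co(z)D_P$ and $k:=D_P/PD_P$. The $D_P$-module $L/ED_P$ is nonzero and finitely generated. By Nakayama's lemma, there is a nonzero $D_P$-linear map $\lambda:L\to k$ vanishing on $ED_P$. Applying $\lambda$ to coefficients and using $gz\in E[X]$, we get
\[
0=\lambda(gz)=\overline g\,\lambda(z)\quad\text{in }k[X].
\]
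This is impossible: $\overline g\neq0$ since $g\notin P[X]$, and $\lambda(z)\ne0$ since $\lambda\ne0$. So $\co(z)\subseteq ED_P$ for all $P\in\Omega$, that is, $z\in E^{\stt}[X]$.

(e) By Lemma \ref{spectral}, we have to find the maximal elements of $\Delta$. A proper inclusion between members of $\Delta$ can only be of the form $Q\subset P[X]$, with $Q$ an upper to zero and $P\in\Omega$. By \eqref{zorn}, $Q$ occurs in no such inclusion if and only if $\co(Q)^{\stf}=D^\star$.

(f) By (b), it suffices to show that $[v_D]=w_{D_1}$, so let $\star=v_D$. By \eqref{cond}, these operations are determined by the families $\F(\Delta)$ and $\F(\QMax^{t_{D_1}}(D_1))$. Both families are of finite type. In view of \eqref{zorn}, we must therefore check, for a nonzero finitely generated ideal $J$ of $D_1$, that
\[
J\in\F(\Delta)\iff (D_1:J)=D_1 .
\]
If $J\in\F(\Delta)$, then $(D_1:J)\subseteq D_1^{[v_D]}=D_1$ by (a). Conversely, let $(D_1:J)=D_1$. Then $(D:\co(J))\subseteq(D_1:J)\cap K=D$, so the finitely generated ideal $\co(J)$ satisfies $\co(J)^{t_D}=D$. Write $JK[X]=fK[X]$. Clearing denominators in finitely many generators, we find $0\neq d\in D$ with $(d/f)J\subseteq D_1$. Then $d/f\in D_1$, so $f$ is constant and $J\cap D\ne(0)$. Thus $J\in\F(\Delta)$ by Lemma \ref{test}.
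\end{proof}

For the quasi-Pr\"ufer property we need one more lemma. It uses the fact that, for a prime $\mathfrak p$ of a domain $B$, the quotient field of $B$ has a valuation ring $V\supseteq B$ whose maximal ideal meets $B$ in $\mathfrak p$ \cite[Theorem 10.2]{ma}.

\begin{lemma}\label{val}
Let $P$ be a prime of $D$ such that each element of $K$ is a root of a polynomial in $D[X]\setminus P[X]$. Let $\XX=(X_1,\dots,X_n)$ be indeterminates. Then $N=(N\cap D)[\XX]$ for every prime $N$ of $D[\XX]$ contained in $P[\XX]$.
\end{lemma}

\begin{proof}
Choose $V$ as above for $B:=D[\XX]/N$ and $\mathfrak p:=P[\XX]/N$, and denote images in $V$ by bars. The residue field $\kappa$ of $V$ contains $B/\mathfrak p=(D/P)[\XX]$. So the residues $x_1,\dots,x_n\in\kappa$ of the indeterminates are algebraically independent over the quotient field $k$ of $D/P$, and hence over the algebraic closure $k'$ of $k$ in $\kappa$.

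Suppose that $f=\sum a_\nu\XX^\nu\in N$ has a coefficient outside $N$. Pick a coefficient $a$ of $f$ such that $\overline a$ divides every $\overline{a_\nu}$ in $V$. Then $\overline a\ne0$. Let $\alpha_\nu\in\kappa$ be the residue of $\overline{a_\nu}/\overline a$. Dividing $\overline f=0$ by $\overline a$ and passing to $\kappa$, we obtain
\[
\textstyle\sum\alpha_\nu x^\nu=0,\qquad\text{where some }\alpha_\nu\text{ equals }1.
\]
For each $\nu$, the hypothesis applied to $a_\nu/a\in K$ gives a relation $\sum_{i=0}^m c_ia_\nu^ia^{m-i}=0$, with the $c_i$ in $D$ and not all in $P$. Map it to $V$, divide by $\overline a^{\,m}$ and pass to $\kappa$. The result is a nontrivial equation for $\alpha_\nu$ over $k$. Thus all the $\alpha_\nu$ are in $k'$, and the displayed relation contradicts the independence of the $x_i$.
\end{proof}

\begin{corollary}[{\cite[Corollary 2.4]{cf07}}]\label{qp}
For every semistar operation $\star$ on $D$, these conditions are equivalent:
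\begin{enumerate}
\item[(i)] $D$ is $\stf$-quasi-Pr\"ufer;
\item[(ii)] $D[X]$ is $[\star]$-quasi-Pr\"ufer;
\item[(iii)] all uppers to zero in $D[X]$ are quasi-$[\star]$-maximal.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(iii) An upper to zero is not extended, so it lies in no $P[X]$ with $P\in\Omega$. Hence it is maximal in $\Delta$, that is, quasi-$[\star]$-maximal.

(iii)$\Rightarrow$(ii) Let $N\subseteq Q[Y]$ be a prime of $D_1[Y]$, with $Q\in\QMax^{[\star]}(D_1)\subseteq\Delta$. If $Q$ is an upper to zero, then $Q[Y]$ meets $D$ in $(0)$ and generates a nonzero principal prime of $K[X,Y]$. It therefore has height one, and $N$ is $(0)$ or $Q[Y]$.

Now let $Q=P[X]$ with $P\in\Omega$. For $u\in K$, the kernel of the evaluation $D[X]\to K$ at $u$ is an upper to zero, and by (iii) it is not contained in $P[X]$. So Lemma \ref{val} applies and gives $N=(N\cap D)[X,Y]$. In both cases $N=(N\cap D_1)[Y]$.

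(ii)$\Rightarrow$(i) Let $N\subseteq P[Y]$ be a prime of $D[Y]$, with $P\in\Omega$. Then $N[X]$ is a prime of $D_1[Y]$ inside $P[X][Y]$, and $P[X]\in\QMax^{[\star]}(D_1)$. By (ii), $N[X]$ contains the coefficients, with respect to $Y$, of each of its elements. For an element of $N$ these coefficients lie in $N[X]\cap D=N\cap D$. Hence $N=(N\cap D)[Y]$.
\end{proof}

This completes the proof of the Chang--Fontana theorem. For completeness, we also deduce the transfer results of \cite[Corollary 2.5]{cf07}, for which we quote the usual characterizations of the domains involved. The domain $D$ is a \emph{P$\star$MD} if and only if $D_P$ is a valuation domain for all $P\in\QMax^{\stf}(D)$ \cite[Theorem 3.1]{fjs}. It is \emph{$\star$-Noetherian} if its quasi-$\star$-ideals satisfy the ascending chain condition; equivalently, each nonzero ideal has the same $\stf$-closure as some finitely generated subideal \cite[Section 3]{efp}. It is \emph{$\star$-Dedekind} if and only if it has both properties \cite[Proposition 4.1]{efp}.

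\begin{corollary}
Let $\star$ be a semistar operation on $D$.
\begin{enumerate}
\item $D[X]$ is a P$[\star]$MD exactly when $D$ is a P$\star$MD.
\item $D[X]$ is $[\star]$-Noetherian exactly when $D$ is $\stt$-Noetherian.
\item $D[X]$ is $[\star]$-Dedekind exactly when $D$ is $\stt$-Dedekind.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The localization of $D_1$ at an upper to zero is a discrete valuation ring. Its localization at $P[X]$ is $D_P(X)$, which is a valuation domain if and only if $D_P$ is one \cite[Theorem 33.4]{gi}. Apply Theorem \ref{main} (e).

(2) By Theorem \ref{main} (d), the map $I\mapsto I[X]$ embeds the quasi-$\stt$-ideals in the quasi-$[\star]$-ideals, so the chain condition descends to $D$.

For the converse we use Hilbert's argument (cf.\ \cite[Theorem 3.3]{pi}). For a nonzero ideal $A$ of $D_1$, let $L_n(A)$ be the ideal of the coefficients of $X^n$ in the elements of $A$ of degree at most $n$. These ideals increase with $n$, so their $\stt$-closures are eventually constant. Hence there is a finitely generated ideal $A'\subseteq A$ such that, whenever $L_n(A)\ne(0)$, we have $L_n(A')\neq(0)$ and $L_n(A')^{\stt}=L_n(A)^{\stt}$. For $P\in\Omega\cup\{(0)\}$ this gives $L_n(A')D_P=L_n(A)D_P$ for all $n$, and then $A'D_P[X]=AD_P[X]$ by induction on degrees. Each $(D_1)_Q$ with $Q\in\Delta$ contains one of these rings $D_P[X]$, so $(A')^{[\star]}=A^{[\star]}$ by Lemma \ref{test}.

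(3) Combine (1) and (2), recalling that $\QMax^{\stt}(D)=\QMax^{\stf}(D)$.
\end{proof}

\end{document}
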